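\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TG}{\mathcal{T}G}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title[A bijective factorization for tree graphs]{A bijective factorization for tree graphs\\ and other lifts of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biane and Chapuy showed that the determinant of a Schr\"odinger operator, lifted from a directed graph $G$ to its graph of spanning trees $\TG$, is a product of principal minors of the original operator. They asked for a bijective explanation. We characterize the lifts of $G$ whose determinant factorizes over subgraphs of $G$ for all matrix-valued weights: they are the lifts that can be taken apart by two elementary operations, cuts and folds. For each of them we realize the factorization by a weight-preserving bijection on spanning forests, computable in polynomial time. For $\TG$ we also give a bijection for the spanning trees with a prescribed root, we show that the generic lifted operator is similar to the direct sum of its factors, and we describe the multiplicities without reference to a base point or an ordering.

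As an illustration we obtain codes for the spanning trees of the hypercube and of the graph of all Cayley trees.
\end{abstract}

\maketitle

\section{Introduction}

Through the matrix-tree theorem, a factorization of a Laplacian determinant becomes a product formula for spanning trees, and one then expects a code with one entry for each factor. Pr\"ufer's code plays this role for Cayley's formula. A harder instance is the number
\begin{equation}\label{eq:cube}
\prod_{i=1}^n(2i)^{\binom ni}
\end{equation}
of rooted spanning trees of the hypercube $\{0,1\}^n$.

A large family of such formulas comes from the \emph{tree graph} $\TG$ of a strongly connected directed graph $G=(V,E)$. Its vertices are the rooted spanning trees of $G$, and it underlies the probabilistic proof of the Markov chain tree theorem \cite{AT}. A Schr\"odinger operator $L$ on $G$ lifts to an operator $\cL$ on $\TG$, and the main theorem of Biane and Chapuy \cite[Theorem 3.5]{BC} is the identity
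\begin{equation}\label{eq:BC}
\det\cL=\prod_{W}\det(L_W)^{m(W)}.
\end{equation}
Here $W$ runs over the strongly connected subsets of $V$, the matrix $L_W$ is a principal submatrix of $L$, and $m(W)$ is defined by an exploration algorithm. Together with a result of Biane \cite{Bi}, this shows that the spanning trees of $\TG$ rooted at a tree $\ba$ have generating polynomial
\begin{equation}\label{eq:BCtrees}
\pi_\ba\prod_{W\ne V}(\Psi_{V\setminus W})^{m(W)},
\end{equation}
where $\pi_\ba$ is the weight of $\ba$ and $\Psi_{U}$ enumerates the forests of $G$ rooted in $U$. Three questions are raised in \cite{BC}: to explain these formulas by a bijection, to see directly why $m(W)$ is independent of the choices made in the algorithm, and to relate $m(W)$ to the signed sums obtained earlier by Athanasiadis \cite{At}.

We answer these questions and strengthen \eqref{eq:BC}. Our main result (Theorem~\ref{thm:main}) concerns an arbitrary lift of $G$. It says that a factorization over subgraphs of $G$ holds for all matrix-valued weights if and only if the lift can be reduced to such subgraphs by \emph{cuts} and \emph{folds}, and that the factorization then comes from an explicit bijection on forests. The tree graph is one such lift. For it we also construct a bijection for \eqref{eq:BCtrees} (Theorem~\ref{thm:tree}), and we upgrade \eqref{eq:BC} from an equality of determinants to a similarity of matrices (Theorem~\ref{thm:similar}). The two questions on multiplicities are the subject of Proposition~\ref{prop:mult}.

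The closest work since \cite{BC} is that of Chewi and Anantharam \cite{CA}. They reprove \eqref{eq:BC} with zeta functions, by counting closed walks as in \cite{At}, and they derive the invariance of $m(W)$ from a recursion with subtractions. Their proof does not produce a bijection for \eqref{eq:BC} or \eqref{eq:BCtrees}. The part of our main theorem that relates determinants to closed walks is a trace computation of the same kind. When $G$ has one vertex, a lift is an automaton, and our condition corresponds to the class $\mathbf{DA}$ of finite monoids. In that case triangularizability and the multiplicities of the eigenvalues are known \cite{Br,AMSV,St}. What we add is the decomposition into cuts and folds and the bijections that follow from it.

The exchange algorithm behind these bijections grows out of Bernardi's combinatorial proof of \eqref{eq:cube}. He shows in \cite{Be} that the vertical edges of a random forest of $G\times K_2$ are oriented independently, by deleting a vertex of indegree at most one and using induction. We borrow this step, extend it to the graphs produced by folds, and make it a reversible procedure. A similar elimination appears in the recent proof by Ju, Ni, Wang and Xiao \cite{JNWX} that the ratio of the spanning tree polynomials of a covering and of its base has nonnegative coefficients. For line graphs, a bijection was found by Bidkhori and Kishore \cite{BK}.

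\smallskip

Section~\ref{sec:defs} contains the definitions and Section~\ref{sec:results} the statements. The main theorem is proved in Section~\ref{sec:proof}, and the results specific to the tree graph in Section~\ref{sec:tree}. Section~\ref{sec:examples} is devoted to examples. Formula \eqref{eq:BC} is not used in any proof.

\section{Lifts, forests and tree graphs}\label{sec:defs}

\subsection{Directed graphs and their lifts}
Let $G=(V,E)$ be a finite directed graph, with loops and multiple edges allowed. An edge $e$ goes from $s(e)$ to $t(e)$, and $G_W$ is the subgraph induced on $W\subseteq V$. We call $W$ strongly connected if $G_W$ is, and we write \emph{component} for strongly connected component. The \emph{support} $[\gamma]$ of a walk $\gamma$, possibly of length zero, is the subgraph formed by its vertices and edges. The supports of closed walks are exactly the strongly connected subgraphs of $G$.

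A \emph{lift} of $G$ is a finite set $X$ of \emph{points} with a map $p:X\to V$ and, for some of the pairs $(\xi,e)$ with $s(e)=p(\xi)$, a point $\xi e$ in the fibre $p^{-1}(t(e))$. These pairs are the \emph{arcs} of $X$, and they make $X$ a directed graph. For the other pairs we write $\xi e=\dagger$. The lift is \emph{complete} if every pair is an arc. A \emph{sublift} consists of some of the points and some of the arcs between them. In particular, every subgraph of $G$ is a lift of $G$.

For a walk $\gamma$ starting at $p(\xi)$ we define $\xi\gamma$ edge by edge, with $\dagger$ absorbing. If $\gamma$ is a closed walk at $v$, then $\fix_X(\gamma)$ is the number of points $\xi$ above $v$ with $\xi\gamma=\xi$.

\subsection{Schr\"odinger operators}
Take weights $x_e$ for $e\in E$ and $y_v$ for $v\in V$, and put $d_v=y_v+\sum_{s(e)=v}x_e$. Let $P_v$ be the diagonal $0/1$ matrix, indexed by $X$, of the fibre above $v$. Let $A_e$ be the $0/1$ matrix with $(A_e)_{\xi\eta}=1$ when $\xi e=\eta$. The Schr\"odinger operator of $X$ is
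\begin{equation}\label{eq:L}
L_X=\sum_{v\in V}P_v\otimes d_v-\sum_{e\in E}A_e\otimes x_e .
\end{equation}
The weights are commuting indeterminates unless we say otherwise, but \eqref{eq:L} also makes sense when they are square matrices of a common size. The matrix $L_W:=L_{G_W}$ is the principal submatrix of $L_G$ indexed by $W$. The operators of \cite{BC} are obtained from ours by changing the sign of the matrix and of the $y_v$, which does not affect \eqref{eq:BC}.

\subsection{Forests}
The \emph{letters} at $v$ are the edges $e$ with source $v$, of weight $x_e$, and a \emph{star} $*$, of weight $y_v$. We set $\xi*=\dagger$. A \emph{forest} of $X$ is a choice, for each point $\xi$, of a letter $F(\xi)$ at $p(\xi)$, such that iterating $\xi\mapsto\xi F(\xi)$ leads from every point to $\dagger$. Its weight is the product of the weights of its letters. Let $\cF(X)$ be the set of forests. They are the spanning trees rooted at $\dagger$ of a graph on $X\cup\{\dagger\}$, so the matrix-tree theorem \cite{CK} says that $\det L_X$ is the total weight of $\cF(X)$.

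Let $\cF^0(X)$ be the set of forests without stars. Thus $\cF^0(G_W)$ is the set of oriented forests of $G$ rooted in $V\setminus W$, of total weight $\Psi_{V\setminus W}$. For a complete lift $X$, let $\cS(X,\xi)$ be the set of forests whose only star is at $\xi$. These are the spanning trees of $X$ rooted at $\xi$. In statements about spanning trees the star has weight $1$.

\subsection{The tree graph}\label{sec:TG}
Whenever we speak of $\TG$, the graph $G$ is assumed to be strongly connected and without loops. The points of $\TG$ are the rooted spanning trees of $G$, and $p(\ba)$ is the root of $\ba$. For an edge $e$ leaving the root, $\ba e$ is the tree obtained by adding $e$ and removing the edge of $\ba$ that leaves $t(e)$. This is a complete lift, and it is strongly connected \cite{AT}. We write $\cL=L_{\TG}$.

The exploration algorithm of \cite{BC} runs as follows on a tree $\ba$ rooted at $w$. At first $w$ is \emph{accepted} and all other vertices are undecided. While there is an edge from an undecided vertex $u$ to an accepted vertex, one such edge is examined. The vertex $u$ is accepted if this edge belongs to $\ba$, and \emph{erased} otherwise. The edge is selected by a breadth-first rule that depends on a fixed ordering. We shall only use that it is determined by the earlier steps. Let $\phi(\ba)$ be the final set of accepted vertices, and $\psi(\ba)$ the component of $w$ in $G_{\phi(\ba)}$. Then $m(W,w)$ is the number of trees rooted at $w$ with $\psi(\ba)=W$. Its common value for $w\in W$ is the exponent $m(W)$ in \eqref{eq:BC}.

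\section{A bijective factorization}\label{sec:results}

\subsection{Cuts and folds}
Let $D$ be a nonempty sublift of a lift $Y$. An \emph{entrance} is an arc of $Y$ that ends in $D$ and is not an arc of $D$. It may start in $D$. Given a map $\sigma$ from the entrances to $\{0,1\}$, we define a lift $Y_\sigma$ by replacing each point $\delta\in D$ with two copies $(\delta,0)$ and $(\delta,1)$. The other points have one copy. Each arc $\kappa$ of $Y$, from $\xi$ to $\eta$, gives an arc with the same letter from each copy of $\xi$. This arc ends
\begin{itemize}
\item at $\eta$, if $\eta\notin D$;
\item at $(\eta,i)$, if $\kappa$ is an arc of $D$ and the copy is $(\xi,i)$;
\item at $(\eta,\sigma(\kappa))$, if $\kappa$ is an entrance.
\end{itemize}
We call $D\times\{0\}$ and $D\times\{1\}$ the two \emph{sheets}.

\begin{definition}
A \emph{fold} replaces a lift of the form $Y_\sigma$ by the two lifts $Y$ and $D$. A \emph{cut} replaces a lift by its components, discarding the arcs between different components.
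\end{definition}

For example, $\{0,1\}^n$ folds along its last coordinate into two copies of $\{0,1\}^{n-1}$ (see Section~\ref{sec:cube}).

\subsection{Main result}
Below, $H$ runs over the strongly connected subgraphs of $G$, induced or not.

\begin{theorem}\label{thm:main}
For a lift $X$ of $G$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item There are integers $m(H)\ge0$ such that, for every $r\geq1$ and all weights in the ring of complex $r\times r$ matrices,
\begin{equation}\label{eq:main}
\det L_X=\prod_H\det(L_H)^{m(H)}.
\end{equation}
\item For closed walks $\gamma$, the number $\fix_X(\gamma)$ depends only on $[\gamma]$.
\item A sequence of cuts and folds turns $X$ into a family of strongly connected subgraphs of $G$.
\end{enumerate}
In this case every family as in {\rm(iii)} contains $m(H)$ copies of $H$, and these numbers are determined by
\begin{equation}\label{eq:fix}
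\fix_X(\gamma)=\sum_{H\supseteq[\gamma]}m(H).
\end{equation}
Moreover, the construction of Section~\ref{sec:proof} gives a weight-preserving bijection
\begin{equation}\label{eq:bij}
\cF(X)\longrightarrow\prod_H\cF(H)^{m(H)},
\end{equation}
which can be computed in both directions in time polynomial in the sizes of $X$ and~$G$.
\end{theorem}

The bijection is a succession of exchanges of two letters within a fibre. Condition (i) cannot be weakened to $r=1$, as we show in Section~\ref{sec:scalar}.

\subsection{Results for the tree graph}
In this subsection $W$ runs over the strongly connected subsets of $V$.

\begin{theorem}[Spanning trees with a prescribed root]\label{thm:tree}
The lift $\TG$ satisfies the conditions of Theorem~\ref{thm:main}, with $m(G_W)=m(W)$ and with $m(H)=0$ if $H$ is not induced. Furthermore, for each spanning tree $\ba$ of $G$, the construction of Section~\ref{sec:root} gives a weight-preserving bijection
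\[
\cS(\TG,\ba)\longrightarrow\{\ba\}\times\prod_{W\ne V}\cF^0(G_W)^{m(W)},
\]
which can be computed in both directions in time polynomial in the size of $\TG$.
\end{theorem}

Cuts and folds put $\cL$ in block triangular form. The next result says that the off-diagonal blocks can be removed.

\begin{theorem}[Block diagonal form]\label{thm:similar}
Over the field $\mathbb C(x_e,y_v)$, the matrix $\cL$ is similar to $\bigoplus_W L_W^{\oplus m(W)}$. Its minimal polynomial is $\prod_{W:\,m(W)>0}\det(zI-L_W)$.
\end{theorem}

Let $\mathcal Z(W)$ be the family of sets $Z\subseteq V$ such that $W$ is a component of $G_Z$ and can be reached in $G_Z$ from every vertex of $Z$. Let $\partial Z$ be the set of vertices outside $Z$ having an edge into $Z$. Mark one such edge at each vertex of $\partial Z$, and let $\mathcal N(Z)$ be the set of forests of $G$ rooted in $Z$ that contain no marked edge. Let $\Delta$ be the matrix $L_G$ at $x_e=1$, $y_v=0$, and let $I_T$ be the diagonal $0/1$ matrix of a set $T$.

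\begin{proposition}\label{prop:mult}
For every base point $w\in W$ and every ordering, the trees counted by $m(W,w)$ are in explicit bijection with $\bigsqcup_{Z\in\mathcal Z(W)}\mathcal N(Z)$. Consequently
\begin{equation}\label{eq:mult}
m(W)=\sum_{Z\in\mathcal Z(W)}\det(\Delta_{V\setminus Z}-I_{\partial Z})=\sum_{U}\det(\Delta_{V\setminus U}-I),
\end{equation}
where $U$ runs over the subsets of $V$ such that $W$ is a component of $G_U$.
\end{proposition}

The last sum is the signed expression that results from \cite{At}. The proof shows that the middle sum groups its terms into nonnegative packets, one for each possible value $Z$ of $\phi$.

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The exchange algorithm}\label{sec:exchange}
We first solve a problem about two sheets in which the graph $G$ plays no role. Fix two finite totally ordered sets: a set $D$ of \emph{sites} and a set $K$ of \emph{keys}. Each site $\delta$ has two \emph{slots}, $(\delta,0)$ and $(\delta,1)$. A \emph{card} has a \emph{target} in $D\cup\{\infty\}$, and it either bears a key or is \emph{blank}. A \emph{deal} puts one card on each slot. Equal cards may occur several times.

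Let $\sigma:K\to\{0,1\}$. Under $\sigma$, a card with target $u$ lying on $(\delta,i)$ \emph{points} to $(u,i)$ if it is blank, and to $(u,\sigma(\kappa))$ if it bears the key $\kappa$. The deal is \emph{$\sigma$-acyclic} if following the cards leads from every slot to $(\infty,0)$ or $(\infty,1)$.

The \emph{product} $bc$ of two cards has the target of $c$. It bears the key of $c$ if there is one, otherwise the key of $b$ if there is one, and otherwise it is blank. Whatever $\sigma$ is, if $b$ points to the slot of $c$, then $bc$ put in the place of $b$ points where $c$ does.

\medskip
\noindent\textbf{Reduction.} Let $g$ be a $\sigma$-acyclic deal, with $D\neq\emptyset$. We form a deal $g'$ by deleting one site $\delta$ and its two cards, according to the following rules.

\smallskip
\noindent(A) Suppose that some site is the target of one of its own cards. Let $\delta$ be the least such site, $b$ this card, and $c$ the other card at $\delta$. By acyclicity, $b$ bears a key and points to the slot of $c$, and the target of $c$ is not $\delta$. Replace every remaining card with target $\delta$ by $bc$.

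\smallskip
Otherwise, note that at least one of the $2|D|$ cards has target $\infty$. Hence some site is the target of at most one card. Let $\delta$ be the least such site.

\smallskip
\noindent(B) If no card has target $\delta$, leave the remaining cards unchanged.

\smallskip
\noindent(C) If one card $b$ has target $\delta$, let $c$ be the card on the slot to which $b$ points. Replace $b$ by $bc$.
\medskip

In each case no cycle lies within the two slots of $\delta$, and the reduction short-circuits these slots. Therefore $g'$ is $\sigma$-acyclic, and every remaining slot leads to the same point $(\infty,i)$ as before. Rules (B) and (C) are those of Bernardi \cite[Section 2]{Be}.

\medskip
\noindent\textbf{Exchange.} Given also $\tau:K\to\{0,1\}$, we define a set of sites $\Sigma_{\sigma\tau}(g)$ recursively. We write $R_{\sigma\tau}(g)$ for the deal obtained from $g$ by exchanging the two cards at each of these sites. If $D$ is empty, so is the set. Otherwise, first perform in $g$ the exchanges at the sites of $\Sigma_{\sigma\tau}(g')$. In case (B), stop there. In cases (A) and (C), exactly one of the two arrangements of the cards at $\delta$ makes $b$ point under $\tau$ to the slot of $c$, and we choose that arrangement. Here cards are treated as physical objects, so that $c$ is distinguished from the other card at $\delta$ even if they are equal.

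\begin{lemma}\label{lem:exchange}
The deal $h=R_{\sigma\tau}(g)$ is $\tau$-acyclic, its reduction under $\tau$ is $R_{\sigma\tau}(g')$, and $\Sigma_{\tau\sigma}(h)=\Sigma_{\sigma\tau}(g)$. In particular $R_{\sigma\tau}$ and $R_{\tau\sigma}$ are mutually inverse.
\end{lemma}

\begin{proof}
We use induction on $|D|$. The case (A), (B) or (C), the site $\delta$ and the card $b$ depend only on the unordered pair of cards at each site. They are therefore the same for $g$ and $h$. In cases (A) and (C), the card $b$ points to $c$ in $h$ under $\tau$, by construction. Thus short-circuiting the slots of $\delta$ in $h$ makes the same replacements of cards as in $g$, and produces $h'=R_{\sigma\tau}(g')$. By induction $h'$ is $\tau$-acyclic. No cycle of $h$ lies within the slots of $\delta$, so $h$ is $\tau$-acyclic too.

By induction $\Sigma_{\tau\sigma}(h')=\Sigma_{\sigma\tau}(g')$. The procedure $R_{\tau\sigma}$ applied to $h$ therefore starts by returning all cards outside $\delta$ to their positions in $g$. In case (B), the cards at $\delta$ move in neither direction. In cases (A) and (C), the procedure chooses the arrangement at $\delta$ in which $b$ points to $c$ under $\sigma$, and this is the arrangement in $g$.
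\end{proof}

The following complement will let us keep track of roots. Say that a deal is \emph{rooted at} $(\delta,i)$ if it has exactly one card with target $\infty$, and this card is blank and lies on $(\delta,i)$.

\begin{lemma}\label{lem:key}
To each $\sigma$-acyclic deal $g$ rooted at $(\delta,i)$ one can attach a \emph{leading key} $\kappa$ with $\sigma(\kappa)=i$, in such a way that $R_{\sigma\tau}$ preserves the leading key for every $\tau$. In particular $R_{\sigma\tau}(g)$ is rooted at $(\delta,\tau(\kappa))$.
\end{lemma}

\begin{proof}
Reduce $g$ until one site remains. Both of its slots lead to $(\infty,i)$. If this last deal is in case (A), let $\kappa$ be the key of $bc$. Otherwise both cards point to $(\infty,i)$, so they are not both blank, and we let $\kappa$ be the least key they bear. In either case $\sigma(\kappa)=i$, and $\kappa$ depends only on the unordered pair of cards at the last site. By Lemma~\ref{lem:exchange} this pair is the same for $R_{\sigma\tau}(g)$, which is again rooted at a slot of~$\delta$.
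\end{proof}

\subsection{Forests under cuts and folds}\label{sec:foldbij}
Every cycle of a lift lies in one component. So a choice of letters is a forest if and only if its restriction to each component is one, and this is the bijection attached to a cut. Folds are handled by the exchange algorithm.

\begin{lemma}\label{lem:foldbij}
There is a weight-preserving bijection $\cF(Y_\sigma)\to\cF(Y)\times\cF(D)$, computable in both directions in polynomial time, that leaves the letters outside $D$ in place.
\end{lemma}

\begin{proof}
Take the points of $D$ as sites and the entrances as keys. Let $F\in\cF(Y_\sigma)$. To a letter $\ell$ at $(\delta,i)$ we attach a card as follows. If $(\delta,\ell)$ is an arc of $D$, the card is blank with target $\delta\ell$. Otherwise, walk in $Y$ from $\delta$, using first $\ell$ and then the letters of $F$ outside $D$, until the walk reaches $\dagger$ or crosses an entrance $\kappa$. In the first case the card is blank with target $\infty$. In the second it bears the key $\kappa$, and its target is the end of $\kappa$.

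This card depends neither on $i$ nor on $\sigma$. For any $\tau$, a choice of letters on $Y_\tau$ that agrees with $F$ outside $D$ is a forest if and only if its deal is $\tau$-acyclic. Let $g$ be the deal of $F$, and exchange the two letters at each site of $\Sigma_{\sigma\tau}(g)$. By Lemma~\ref{lem:exchange} this defines a weight-preserving bijection $\cF(Y_\sigma)\to\cF(Y_\tau)$, which we also call $R_{\sigma\tau}$.

Now take $\tau=0$. In $Y_0$, the points outside sheet $1$ form a copy of $Y$ that no arc leaves, and sheet $1$ with its internal arcs is a copy of $D$. Hence $\cF(Y_0)=\cF(Y)\times\cF(D)$. The algorithm makes $|D|$ reductions, so it runs in polynomial time.
\end{proof}

\subsection{Finding a fold}
It is convenient to use the following property of a lift, which transcribes the usual identity defining $\mathbf{DA}$.
\begin{quote}
(P)\quad If $\beta$ and $\gamma$ are closed walks at $p(\xi)$ with $[\beta]\subseteq[\gamma]$ and $\xi\gamma=\xi$, then $\xi\beta\gamma^N=\xi$ for all large $N$.
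\end{quote}
Let $X^{(2)}$ be the lift whose points are the ordered pairs of distinct points of $X$ in a common fibre. Its arcs are given by $(\xi,\eta)e=(\xi e,\eta e)$ whenever this is again such a pair. The \emph{image} of a lift is the subgraph of $G$ onto which its points and arcs project.

\begin{lemma}\label{lem:P}
\begin{enumerate}[\rm(a)]
\item Condition {\rm(ii)} of Theorem~\ref{thm:main} implies {\rm(P)}.
\item If $X$ satisfies {\rm(P)}, then so do its components and $X^{(2)}$. If moreover $X=Y_\sigma$, then so does $Y$.
\item A strongly connected lift that satisfies {\rm(P)} is a complete lift of its image.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $N\geq1$ such that $\gamma^N$ acts as an idempotent. Every point fixed by $\beta\gamma^N$ is in the range of $\gamma^N$, hence is fixed by $\gamma^N$. The two walks have the same support, so they fix equally many points, and therefore the same points. Thus $\xi\beta\gamma^N=\xi$, and this persists for larger $N$.

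(b) A closed path stays in one component, which gives the first claim. If $\gamma$ fixes two distinct points, then so does $\beta\gamma^N$ for large $N$. The two points then neither merge nor reach $\dagger$ along this walk, which gives the claim for $X^{(2)}$. Finally, if $\gamma$ fixes a point of $Y$, then $\gamma^2$ fixes one of its copies in $Y_\sigma$. Apply (P) to this copy and to $\gamma^2$, and project to $Y$.

(c) Let $H$ be the image, $\xi$ a point, and $e$ an edge of $H$ leaving $p(\xi)$. A closed path at $\xi$ through all arcs projects to a walk $\gamma$ with support $H$ that fixes $\xi$. Applying (P) to a closed walk $\beta$ of $H$ that starts with $e$, we get $\xi e\ne\dagger$.
\end{proof}

To find a fold we look at a minimal congruence, as Rhodes \cite{Rh} does for homomorphisms of semigroups.

\begin{lemma}\label{lem:find}
Let $X$ be a strongly connected lift that satisfies {\rm(P)} and has a fibre with at least two points. Then $X=Y_\sigma$, where $Y$ and $D$ are strongly connected and satisfy {\rm(P)}. Such a fold can be found in polynomial time.
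\end{lemma}

\begin{proof}
By Lemma~\ref{lem:P}, $X$ is a complete lift of its image $H$. A \emph{congruence} is an equivalence relation on $X$ whose classes lie in fibres and which is preserved by the edges of $H$. The partition into fibres is a congruence other than equality. Let $\theta$ be minimal among the congruences other than equality.

The pairs related by $\theta$ form a nonempty subset of $X^{(2)}$ that no arc leaves. This subset therefore contains a component $D$ of $X^{(2)}$ that no arc leaves. By Lemma~\ref{lem:P}, $D$ satisfies (P) and is a complete lift of its image $B$. So for $(\xi,\eta)\in D$ and an edge $e$ leaving $p(\xi)$,
\begin{equation}\label{eq:dich}
(\xi e,\eta e)\in D\ \text{ if } e\in B,\qquad \xi e=\eta e\ \text{ if } e\notin B,
\end{equation}
the common value being $\dagger$ when $e\notin H$. Let $D_0$ and $D_1$ be the sets of first and of second coordinates of the pairs in $D$.

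We claim that $D_0$ and $D_1$ are disjoint. Each is the set of points that can be reached from any one of its points by walks in $B$, so they are disjoint or equal. Suppose that they are equal, and take $(\xi,\eta)\in D$. Then $\eta=\xi\beta$ for a closed walk $\beta$ in $B$. Since $D$ is strongly connected, some closed walk $\gamma$ with support $B$ fixes both $\xi$ and $\eta$. Then $\xi\beta\gamma^N=\eta\ne\xi$ for all $N$, contrary to (P).

Next we claim that the projection $D\to D_0$ is injective. Let $\theta'$ be the equivalence relation generated by the pairs $(\eta,\eta')$ such that $(\xi,\eta)$ and $(\xi,\eta')$ belong to $D$ for some $\xi$. By \eqref{eq:dich} it is a congruence. It is contained in $\theta$, and it differs from $\theta$ because it relates no point of $D_0$ to a point of $D_1$. By minimality $\theta'$ is equality, which proves the claim. In the same way $D\to D_1$ is injective.

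The pairs in $D$ are thus pairwise disjoint. Identify the two points of each pair. By \eqref{eq:dich} the result is a lift $Y$, which contains $D$ as a sublift, and all copies in $X$ of an entrance $\kappa$ end at the same point. Define $\sigma(\kappa)=i$ when this point is in $D_i$. Then $X=Y_\sigma$. The lift $Y$ is strongly connected, and it satisfies (P) by Lemma~\ref{lem:P}.

To compute $\theta$, generate a congruence from each point of $X^{(2)}$ and keep one with the most classes. This and the remaining steps take polynomial time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
(ii)$\Rightarrow$(iii). By Lemma~\ref{lem:P}, $X$ satisfies (P). Cut any piece that is not strongly connected, and fold any strongly connected piece that has a fibre with at least two points, using Lemma~\ref{lem:find}. All pieces satisfy (P). Each operation increases the number of pieces and preserves the total number of points, so there are at most $|X|$ operations. The final pieces are strongly connected and have at most one point in each fibre. They are therefore strongly connected subgraphs of $G$.

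(iii)$\Rightarrow$(i). We check that each operation puts the matrices $P_v$ and $A_e$ simultaneously in block triangular form, with the matrices of the pieces on the diagonal. For a cut, it is enough to order the components suitably. For a fold, consider the functions on $Y_\sigma$ that agree on the two sheets. They form a subspace stable under all $P_v$ and $A_e$, on which these matrices act as they do for $Y$. The map
\[
f\longmapsto\big(f(\delta,1)-f(\delta,0)\big)_{\delta\in D}
\]
identifies the quotient with the space of functions on $D$. The induced action is that of $D$, because a letter that is not an arc of $D$ at $\delta$ sends both copies of $\delta$ to the same place. By \eqref{eq:L}, formula \eqref{eq:main} follows for all matrix weights, with $m(H)$ the number of copies of $H$ in the final family.

(i)$\Rightarrow$(ii). We prove \eqref{eq:fix}. For walks of length zero, take $r=1$ and $x_e=0$ in \eqref{eq:main} and compare the exponents of $y_v$. For $\gamma=e_1\cdots e_r$ with $r\ge1$, use $r\times r$ weights with
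\[
d_v=I,\qquad x_e=z\sum_{j:\,e_j=e}\mathbf E_{j,j+1},
\]
where $z\in\mathbb C$ and the $\mathbf E_{j,j+1}$ are matrix units with indices modulo $r$. Then $I-L_X$ is block cyclic, and
\[
\det L_X=\det(I-z^rA_{e_1}\cdots A_{e_r})=1-\fix_X(\gamma)z^r+O(z^{2r}).
\]
In particular $\det L_H$ is $1-z^r$ if $H\supseteq[\gamma]$, and $1$ otherwise. Comparing the coefficients of $z^r$ in \eqref{eq:main} gives \eqref{eq:fix}.

The system \eqref{eq:fix} is unitriangular, so it determines the numbers $m(H)$. Finally, composing the bijections of Section~\ref{sec:foldbij} along the at most $|X|$ operations found above gives \eqref{eq:bij}, with the stated running time. \qed

\section{The case of the tree graph}\label{sec:tree}

\subsection{The multiplicities}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Every accepted vertex leads to $w$ through accepted vertices. Hence $\psi(\ba)=W$ if and only if $\phi(\ba)\in\mathcal Z(W)$. Fix $Z\in\mathcal Z(W)$, and run the exploration from $w$, accepting an examined vertex exactly when it lies in $Z$. Since $w$ can be reached in $G_Z$ from every vertex, all of $Z$ is accepted. One edge $e(u)$, from $u$ into $Z$, is examined for each $u\neq w$ in $Z\cup\partial Z$.

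A tree rooted at $w$ has $\phi(\ba)=Z$ if and only if it produces this run. This means that it contains $e(u)$ for $u\in Z\setminus\{w\}$ and avoids $e(u)$ for $u\in\partial Z$. The former edges make a spanning tree of $G_Z$. Deleting them gives a bijection onto the forests rooted in $Z$ that avoid the latter edges. In such a forest, replace the marked edge at $u\in\partial Z$, whenever it is used, by $e(u)$. Both edges go from $u$ into $Z$, so this is a bijection onto $\mathcal N(Z)$.

The matrix-tree theorem for $G$ with its marked edges removed gives $|\mathcal N(Z)|=\det(\Delta_{V\setminus Z}-I_{\partial Z})$. Put $T=V\setminus(Z\cup\partial Z)$. By multilinearity,
\[
\det(\Delta_{V\setminus Z}-I_{\partial Z})=\det(\Delta_{V\setminus Z}-I+I_T)=\sum_{T'\subseteq T}\det(\Delta_{V\setminus(Z\cup T')}-I).
\]
The map $(Z,T')\mapsto Z\cup T'$ is a bijection onto the sets $U$ having $W$ as a component: one recovers $Z$ as the set of vertices from which $W$ can be reached in $G_U$. This proves \eqref{eq:mult}.
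\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:tree}]
We use two counts from \cite{CA}, and recall their short proofs. Let $k(W)$ be the number of forests of $G$ rooted in $W$.

Let $\gamma$ be a closed walk at $w$ with vertex set $W$. The tree $\ba\gamma$ agrees with $\ba$ outside $W$, and at $u\in W\setminus\{w\}$ it has the edge by which $\gamma$ last leaves $u$. These last edges form a spanning tree of $G_W$. Hence $\fix_{\TG}(\gamma)=k(W)$, and (ii) holds. If $H$ has vertex set $W$, then \eqref{eq:fix} gives
\[
\sum_{H'\supseteq H}m(H')=k(W)=\sum_{H'\supseteq G_W}m(H').
\]
All terms are nonnegative, so $m(H)=0$ unless $H=G_W$. Thus $\sum_{W'\supseteq W}m(G_{W'})=k(W)$.

On the other hand, each forest $\mathbf f$ rooted in $W$ extends to exactly one tree $\ba$ rooted at $w$ with $\phi(\ba)\supseteq W$. To find it, run the exploration, accepting $u\notin W$ when the examined edge is in $\mathbf f$, and always accepting $u\in W$, which receives the examined edge. Since $W$ is strongly connected, all of $W$ is accepted, and $\phi(\ba)\supseteq W$ is equivalent to $\psi(\ba)\supseteq W$. So $\sum_{W'\supseteq W}m(W')=k(W)$ as well. Descending induction on $W$ gives $m(G_W)=m(W)$.
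\end{proof}

\subsection{Prescribing the root}\label{sec:root}
Apply Lemma~\ref{lem:find} repeatedly, each time to the piece $Y$. We obtain complete, strongly connected lifts
\[
\TG=X_0,\ X_1,\ \dots,\ X_n=G,
\]
where $X_{j-1}$ folds into $X_j$ and $D_j$. Let $q_j:\TG\to X_j$ be the quotient map. It commutes with the action of the edges. The $D_j$ satisfy (P), so they can be reduced by cuts and folds. Since $m(V)=k(V)=1$, they yield in total $m(W)$ copies of $G_W$ for each $W\ne V$. The associated bijections preserve the absence of stars. It is therefore enough to construct, for all $j$ and all $\xi\in X_j$, weight-preserving bijections
\begin{equation}\label{eq:theta}
\Theta_j:\ \cS(X_j,\xi)\longrightarrow q_j^{-1}(\xi)\times\prod_{l>j}\cF^0(D_l).
\end{equation}

We take $\Theta_n$ to be the identity and pass from $j$ to $j-1$. Write $Y=X_j$, $D=D_j$, $Y_\sigma=X_{j-1}$, $\bar q=q_j$ and $q=q_{j-1}$. The main work concerns a root $(\delta,i)$ on one of the sheets, which we now fix. For a forest $F$ of $D$ whose only star is at $\delta$, let $C(F)$ be the set of points that lead to $\delta$ in $F$, including $\delta$. For $\zeta\in D$, let $\mathcal U(\zeta)$ be the set of such forests with $\zeta\in C(F)$. In the next two lemmas, the unions are over the entrances $\kappa=(\eta,e)$ with $\sigma(\kappa)=i$.

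\begin{lemma}\label{lem:A}
There is a weight-preserving bijection
\[
\cS(Y_\sigma,(\delta,i))\longrightarrow\bigsqcup_{(\eta,e)}\cS(Y,\eta)\times\{e\}\times\mathcal U(\eta e).
\]
\end{lemma}

\begin{proof}
Since $Y$ is complete, the deal of a tree on the left is rooted at $(\delta,i)$. Sort these trees by their leading key $\kappa=(\eta,e)$, which satisfies $\sigma(\kappa)=i$. Let $\tau$ be equal to $1$ at $\kappa$ and to $0$ elsewhere. Every tree in $\cS(Y_\tau,(\delta,1))$ has leading key $\kappa$, because no other key has value $1$. By Lemma~\ref{lem:key}, $R_{\sigma\tau}$ therefore maps the trees with leading key $\kappa$ bijectively onto $\cS(Y_\tau,(\delta,1))$.

In $Y_\tau$, the only arc that goes from outside sheet $1$ into sheet $1$ is a copy of $\kappa$. A tree rooted at $(\delta,1)$ must use this arc, and its other letters outside sheet $1$ form a spanning tree of $Y$ rooted at $\eta$. The path from $(\eta e,1)$ cannot use an entrance or leave sheet $1$, since it would then return to $(\eta e,1)$. So the letters on sheet $1$ form an element of $\mathcal U(\eta e)$. Conversely, any such data form a spanning tree rooted at $(\delta,1)$.
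\end{proof}

\begin{lemma}\label{lem:B}
There is a weight-preserving bijection
\[
\bigsqcup_{(\eta,e)}\bar q^{-1}(\eta)\times\{e\}\times\mathcal U(\eta e)\longrightarrow q^{-1}(\delta,i)\times\cF^0(D),
\]
computable in both directions in polynomial time.
\end{lemma}

\begin{proof}
For a spanning tree $\bb$ of $G$ and an edge $e$ leaving its root, put $\rho(\bb,e)=(\bb e,e')$, where $e'$ is the edge removed from $\bb$. The graph $\bb\cup\{e\}=\bb e\cup\{e'\}$ has a unique cycle, and $\rho$ advances the root by one step along it. So $\rho$ is a weight-preserving permutation of such pairs, with orbits of length at most $|V|$. These orbits are the cycles of \cite[Section 2.6]{BC}.

Identify $D$ with sheet $i$, viewed as a sublift of $Y_\sigma$. Consider the triples $(\bb,e,F)$, where $F$ is a forest of $D$ whose only star is at $\delta$, and put
\begin{align*}
\mathcal A&=\{(\bb,e,F):\ q(\bb)e\in C(F)\},\\
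\mathcal A'&=\{(\bb,e,F)\in\mathcal A:\ (q(\bb),e)\text{ is an arc of }D\},\\
\mathcal B&=\{(\bb,e,F):\ q(\bb)\in C(F)\}.
\end{align*}
The source of the desired bijection is $\mathcal A\setminus\mathcal A'$. Call its target $\mathcal O$. Acting on the first two entries, $\rho$ is a bijection $\mathcal A\to\mathcal B$. Define $\varepsilon:\mathcal B\to\mathcal A'\sqcup\mathcal O$ as follows, where $\zeta=q(\bb)$.
\begin{enumerate}
\item If $(\zeta,e)$ is an arc of $D$ that ends in $C(F)$, leave the triple unchanged.
\item If not, and $\zeta\ne\delta$, exchange the letters $e$ and $F(\zeta)$.
\item If not, and $\zeta=\delta$, replace the star of $F$ by $e$, and return $\bb$ with the new forest.
\end{enumerate}

Rule (1) is the identity on the triples of $\mathcal A'$ with $\zeta\in C(F)$. In rule (2), the path in $D$ that starts with $e$ and follows $F$ never returns to $C(F)$. So the new choice of letters $F'$ is a forest with $\zeta\notin C(F')$, while the old successor of $\zeta$ still leads to $\delta$. The result is thus a triple of $\mathcal A'$ with $\zeta\notin C(F')$. Conversely, take any such triple and make the same exchange. This attaches $\zeta$ to $C(F')$ without creating a cycle. The released letter starts a path that does not return to $\zeta$ and misses $\delta$, so we obtain a triple to which rule (2) applies. Finally, replacing the star by $e$ gives a forest exactly when $(\delta,e)$ is not an arc of $D$ into $C(F)$, so rule (3) is a bijection onto $\mathcal O$.

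Hence $\varepsilon\rho:\mathcal A\to\mathcal A'\sqcup\mathcal O$ is a weight-preserving bijection. Iterate it, starting from $\mathcal A\setminus\mathcal A'$. By injectivity no triple is repeated, so we arrive in $\mathcal O$. Iterating the inverse from $\mathcal O$ undoes this. Each use of rule (2) shrinks $C(F)$. Rule (1) cannot be used $|V|$ times in a row, as a triple would then repeat. So there are at most $|V|\,|D|$ iterations.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:tree}]
If the root $\xi$ is on neither sheet, Lemma~\ref{lem:foldbij} maps $\cS(Y_\sigma,\xi)$ onto $\cS(Y,\xi)\times\cF^0(D)$, and $q^{-1}(\xi)=\bar q^{-1}(\xi)$. We define $\Theta_{j-1}$ by applying $\Theta_j$ to the first factor. If $\xi=(\delta,i)$, we apply Lemma~\ref{lem:A}, then $\Theta_j$ to the factor $\cS(Y,\eta)$, and then Lemma~\ref{lem:B}. This constructs \eqref{eq:theta}. Since $\Theta_{j-1}$ calls $\Theta_j$ only once, the total time is polynomial.
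\end{proof}

\subsection{The block diagonal form}
We decompose walks at their last visits. Arguments of this type give diagonalizability for walks on left regular bands \cite{Br} and, for generic weights, on $\mathcal R$-trivial monoids \cite{ASST}.

\begin{proof}[Proof of Theorem~\ref{thm:similar}]
Use the $x_e$ and the $d_v$ as independent variables. As a power series in the $x_e$, the entry $(\cL^{-1})_{\ba\bb}$ is a sum over the walks $\gamma$ with $\ba\gamma=\bb$. A walk contributes a factor $x_e$ for each step and $d_v^{-1}$ for each visit to a vertex, endpoints included. The entries of $L_W^{-1}$ have the same expansion over walks in $G_W$.

List the vertices of $\gamma$ as $v_1,\dots,v_k$, in the order of their last visits. For $j<k$, let $e_j$ be the edge taken at the last visit to $v_j$. These data determine $\ba\gamma$, and they take finitely many values. The walks with the same data as $\gamma$ are the concatenations
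\[
\gamma_1e_1\gamma_2\cdots e_{k-1}\gamma_k,
\]
where $\gamma_j$ is any walk in $U_j=\{v_j,\dots,v_k\}$ from $u_j$ to $v_j$, with $u_1=p(\ba)$ and $u_{j}=t(e_{j-1})$ for $j>1$. The final part of $\gamma$ shows that all of $U_j$ can be reached from $v_j$ within $U_j$. So $\gamma_j$ stays in the component $W_j$ of $v_j$ in $G_{U_j}$, and these walks contribute
\[
x_{e_1}\cdots x_{e_{k-1}}\prod_{j=1}^k(L_{W_j}^{-1})_{u_jv_j}.
\]
The sets $W_j$ are distinct, since $v_j\in W_j$ and $v_j\notin W_l$ for $l>j$. Therefore $\big(\prod_W\det L_W\big)\cL^{-1}$ has polynomial entries. Replace each $d_v$ by $d_v-z$, and put $\chi(z)=\prod_W\det(zI-L_W)$. Then $\chi(z)(zI-\cL)^{-1}$ is polynomial in $z$, which means that $\chi(\cL)=0$.

Next, $\det L_W$ is irreducible for every strongly connected $W$ (compare \cite[Lemma 4.1]{BC}). Indeed, it has degree one in each $d_v$ with $v\in W$, and the coefficient of $\prod_{v\in W}d_v$ is $1$. A factorization thus splits these variables according to a partition $W=W'\sqcup W''$. Taking leading coefficients shows that the factors are $\det L_{W'}$ and $\det L_{W''}$, up to constants. If both parts are nonempty, some edge $e$ from $W'$ to $W''$ lies on a simple cycle of $G_W$. Then $x_e$ occurs in $\det L_W$ but in neither factor, a contradiction.

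By the substitution $d_v\mapsto d_v-z$ and Gauss's lemma, the polynomials $\det(zI-L_W)$ are irreducible over $\mathbb C(x_e,y_v)$. They are distinct because they involve different sets of variables $d_v$. So $\chi$ is squarefree. It annihilates both $\cL$ and $\bigoplus_WL_W^{\oplus m(W)}$, and these matrices have the same characteristic polynomial by Theorem~\ref{thm:tree}. They are therefore similar, with the stated minimal polynomial.
\end{proof}

\begin{remark}
The similarity can fail for special weights. For $G=K_3$, the eigenvalue $-1$ of the adjacency matrix of $\TG$ has multiplicity $5$ and an eigenspace of dimension $3$, although all the blocks are symmetric. We do not determine the Jordan form for such weights.
\end{remark}

\section{Examples and applications}\label{sec:examples}

\subsection{The complete graph}
Let $G=K_n$ and $|W|=k<n$. Then $\mathcal Z(W)=\{W\}$ and $\partial W=V\setminus W$, and \eqref{eq:mult} gives the value $m(W)=(k-1)(n-1)^{n-k-1}$ known from \cite{At,BC}. Pr\"ufer's code identifies $\cF^0(G_W)$ with $V^{k-1}\times(V\setminus W)$. Theorem~\ref{thm:tree} thus gives a bijective proof that the graph of all Cayley trees has
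\[
\prod_{k=1}^{n-1}\big((n-k)n^{k-1}\big)^{(k-1)(n-1)^{n-k-1}\binom nk}
\]
spanning trees with any prescribed root. A proof of this kind was asked for in \cite[Section 6.2]{BC}.

\subsection{The hypercube}\label{sec:cube}
Let $G$ have one vertex and $2n$ loops $(i,\epsilon)$, for $i\in[n]$ and $\epsilon\in\{0,1\}$. The loop $(i,\epsilon)$ acts on $X=\{0,1\}^n$ by setting coordinate $i$ to $\epsilon$. The forests of this lift are the rooted spanning forests of the hypercube. A walk that leaves $k$ coordinates untouched fixes $2^k$ points. By \eqref{eq:fix} there is one piece for each $J\subseteq[n]$, consisting of the loops $(i,\epsilon)$ with $i\notin J$. So \eqref{eq:bij} encodes a forest as a family
\[
(\ell_J)_{J\subseteq[n]},\qquad \ell_J\in\{*\}\cup(J\times\{0,1\}).
\]
The rooted trees are the families in which $\ell_\emptyset$ is the only star, and this gives \eqref{eq:cube}.

For trees, a variant of the code also displays the root. We define it by induction on $n$. In a spanning tree, let $K\subseteq\{0,1\}^{n-1}$ be the set of positions of the edges in direction $n$, and let $(n,\sigma(u))$ be the letter of the edge at $u\in K$. Give this edge the card with target $u$ and key $u$, and give blank cards to the other edges and to the root. Then $R_{\sigma0}$ produces a spanning tree $T$ of sheet $0$ and a forest $F$ of sheet $1$ with root set $K$. The original tree is equivalent to the triple $(T,F,\sigma)$. By Lemma~\ref{lem:key}, its root is the root of $T$ followed by $\sigma(\kappa)$, where $\kappa\in K$ depends only on $(T,F)$.

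Use the code of $T$ for the entries $\ell_J$ with $n\notin J$. The forest code of $F$ has $|K|$ stars. Replace the star with index $\emptyset$ by $(n,\sigma(\kappa))$, and the other stars, in a fixed order, by the letters $(n,\sigma(u))$ with $u\neq\kappa$. Use the result for the entries $\ell_{J\cup\{n\}}$. Each step is reversible, and the root $(r_1,\dots,r_n)$ is now given by $\ell_{\{i\}}=(i,r_i)$. We get a bijective proof of the formula of \cite{MR,Be},
\[
\prod_{i=1}^nx_{i,r_i}\prod_{|J|\ge2}\ \sum_{i\in J}(x_{i,0}+x_{i,1}),
\]
for the spanning trees with this root. The lack of such a proof is noted at the end of \cite{BC}. In this example the exchange algorithm is essentially a reversible form of the induction in \cite{Be}.

\subsection{Line graphs and the Tsetlin library}
Let $G$ be strongly connected with at least one edge. Its line graph is the lift whose points are the edges, with $p(e)=t(e)$ and $e\cdot e'=e'$. A closed walk of positive length fixes one point. The pieces are therefore $G$ itself and $\operatorname{indeg}(v)-1$ copies of each bare vertex $v$. This recovers the factorization of \cite{Le}, with a bijection as in \cite{BK}.

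Now let $G$ have one vertex and $n$ loops, acting on the linear orders of $[n]$ by moving an element to the front. A walk that uses $k$ different loops fixes $(n-k)!$ orders. The subgraph that omits a set $J$ of loops thus has multiplicity $\operatorname{der}(J)$, the number of derangements of $J$, in agreement with the known spectrum (see \cite{Br}). Theorem~\ref{thm:main} encodes a rooted spanning forest of the move-to-front graph by one word of length $\operatorname{der}(J)$ in the alphabet $J\cup\{*\}$ for each $J\subseteq[n]$.

\subsection{Scalar weights are not enough}\label{sec:scalar}
Let $G$ have one vertex and three loops $a,b,c$, and write $d=y+x_a+x_b+x_c$. Let $Y$ be the complete lift on $\{1,\dots,5\}$ in which $c$ sends every point to $1$,
\[
1a=2,\qquad 1b=3,\qquad 2b=3a=4,
\]
and all other arcs end at $5$. Every walk of length three acts as a constant map. So every walk of positive length fixes exactly one point, and $\det L_Y=yd^4$ by Theorem~\ref{thm:main}.

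Let $D$ consist of the points $1,\dots,4$, the four displayed arcs, and the arc $(4,c)$. Obtain $X$ from $Y_0$ by crossing the two copies of $(3,a)$, so that $(3,i)a=(4,1-i)$. The functions that agree on the two sheets still form a stable subspace. On the quotient, the operator is $L_D$ with the sign of the arc $(3,a)$ reversed, and its determinant is $d^4-d\,x_ax_bx_c+d\,x_bx_ax_c=d^4$. Hence $\det L_X=yd^8$, which is of the form \eqref{eq:main}. However $\fix_X(abc)=2$ and $\fix_X(bac)=0$. A factorization for scalar weights therefore does not imply the conditions of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AMSV} J. Almeida, S. Margolis, B. Steinberg and M. Volkov, \emph{Representation theory of finite semigroups, semigroup radicals and formal language theory}, Trans. Amer. Math. Soc. \textbf{361} (2009); arXiv:math/0702400.

\bibitem{AT} V. Anantharam and P. Tsoucas, \emph{A proof of the Markov chain tree theorem}, Statist. Probab. Lett. \textbf{8} (1989), 189--192.

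\bibitem{At} C. A. Athanasiadis, \emph{Spectra of some interesting combinatorial matrices related to oriented spanning trees on a directed graph}, J. Algebraic Combin. \textbf{5} (1996), 5--11.

\bibitem{ASST} A. Ayyer, A. Schilling, B. Steinberg and N. M. Thi\'ery, \emph{Markov chains, $\mathcal R$-trivial monoids and representation theory}, Internat. J. Algebra Comput. \textbf{25} (2015); arXiv:1401.4250.

\bibitem{Be} O. Bernardi, \emph{On the spanning trees of the hypercube and other products of graphs}, Electron. J. Combin. \textbf{19}(4) (2012), P51.

\bibitem{Bi} P. Biane, \emph{Polynomials associated with finite Markov chains}, S\'eminaire de Probabilit\'es XLVII, Lecture Notes in Math. 2137, Springer, 2015.

\bibitem{BC} P. Biane and G. Chapuy, \emph{Laplacian matrices and spanning trees of tree graphs}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{26} (2017), 235--261; arXiv:1505.04806.

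\bibitem{BK} H. Bidkhori and S. Kishore, \emph{A bijective proof of a theorem of Knuth}, Combin. Probab. Comput. \textbf{20} (2011).

\bibitem{Br} K. S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000); arXiv:math/0006145.

\bibitem{CK} S. Chaiken and D. J. Kleitman, \emph{Matrix tree theorems}, J. Combin. Theory Ser. A \textbf{24} (1978), 377--381.

\bibitem{CA} S. Chewi and V. Anantharam, \emph{A combinatorial proof of a formula of Biane and Chapuy}, arXiv:1705.10925.

\bibitem{JNWX} M. Ju, J. Ni, K. Wang and Y. Xiao, \emph{Coefficient positivity for arborescence ratios of covering digraphs}, arXiv:2610.31980.

\bibitem{Le} L. Levine, \emph{Sandpile groups and spanning trees of directed line graphs}, J. Combin. Theory Ser. A \textbf{118} (2011); arXiv:0906.2809.

\bibitem{MR} J. L. Martin and V. Reiner, \emph{Factorizations of some weighted spanning tree enumerators}, J. Combin. Theory Ser. A \textbf{104} (2003), 287--300.

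\bibitem{Rh} J. Rhodes, \emph{A homomorphism theorem for finite semigroups}, Math. Systems Theory \textbf{1} (1967).

\bibitem{St} B. Steinberg, \emph{M\"obius functions and semigroup representation theory II: Character formulas and multiplicities}, Adv. Math. \textbf{217} (2008); arXiv:math/0607564.

\end{thebibliography}

\end{document}
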